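# Further universal sums of three polygonal numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_m(x)=(m-2)\binom x2+x$. Z.-W. Sun showed that at most 95 sums $ap_i+bp_j+cp_k$ with $\max\{i,j,k\}\ge5$ represent every natural number with nonnegative variables, and he conjectured that all of them do. Even with integer variables, 17 of these sums have remained open. We prove that six of them are universal over $\mathbb Z$, including all those that contain $p_{17}$. We also obtain partial results with nonnegative variables. Every natural number is the sum of a square, a generalized pentagonal number and an ordinary hexagonal number. For 31 of the 95 sums, $n$ is represented whenever an associated linear form in $n$ has a suitable square factor. For example, $n$ is the sum of two squares and a pentagonal number if $24n+1$ is not squarefree.

## 1. Introduction

For $m\ge3$ put
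$$p_m(x)=(m-2)\binom x2+x.$$
The values of $p_m$ on $\mathbb N=\{0,1,2,\dots\}$ are the *$m$-gonal numbers*, and its values on $\mathbb Z$ are the *generalized $m$-gonal numbers*. The sum $ap_i+bp_j+cp_k$ is *universal over $\mathbb N$* if every $n\in\mathbb N$ equals $ap_i(x)+bp_j(y)+cp_k(z)$ with $x,y,z\in\mathbb N$. It is *universal over $\mathbb Z$* if this holds with $x,y,z\in\mathbb Z$. The first example is Gauss's theorem on $p_3+p_3+p_3$.

Sun [S, Theorems 1.9 and 1.11] proved that only 95 sums with $\max\{i,j,k\}\ge5$ can be universal over $\mathbb N$, and conjectured that they all are. Since
$$p_6(\mathbb Z)=p_3(\mathbb Z),\qquad p_3(\mathbb N)+p_3(\mathbb N)=2p_3(\mathbb N)+p_4(\mathbb N),\tag{1.1}$$
these give 75 essentially different problems over $\mathbb Z$. Sun solved 40 of them [S, Theorems 1.7 and 1.14], Ge and Sun [GS] solved two more, and Ju, Oh and Seo [JOS] solved another 17. The remaining 16 account for 17 of the 95 sums. They are absent from Kane and Yang's table of confirmed universal sums [KY], and to our knowledge they have stayed open.

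Sun singled out the sums containing $p_{17}$ or $p_{23}$ as particularly difficult. We have
$$120p_{17}(z)+169=(30z-13)^2,\tag{1.2}$$
but $w^2\equiv169\pmod{120}$ does not force $w\equiv\pm13\pmod{30}$. So it is not enough to know which integers the associated diagonal form represents.

Our main result covers every sum on Sun's list that contains $p_{17}$.

**Theorem 1.1.** *The following sums are universal over $\mathbb Z$:*
$$p_3+p_3+p_{17},\qquad 2p_3+p_4+p_{17},\qquad p_3+2p_3+p_{17},$$
$$p_3+p_4+p_{17},\qquad p_3+2p_4+p_{17},\qquad p_3+p_5+4p_7.$$

*Remark* 1.2. Thus 84 of the 95 sums are universal over $\mathbb Z$. We have not been able to treat the other eleven. They are $p_3+2p_4+p_9$, the sums $p_3+p_4+f$ with $f\in\{2p_9,p_{13},p_{15},p_{18},p_{27}\}$, and the sums $p_3+2p_3+f$ with $f\in\{2p_9,2p_{12},p_{15},p_{16},p_{23}\}$.

The hardest cases of Theorem 1.1 follow from a result on ternary quadratic forms with a congruence condition.

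**Theorem 1.3.** *Let $M\equiv7\pmod 8$ be positive and let $\gcd(\gamma,15)=1$.*

(i) *If $M\equiv\gamma^2\pmod{15}$ and $M\notin\{31,79,631\}$, then $M=x^2+15y^2+15z^2$ with $x,y,z$ odd and $x\equiv\gamma\pmod{15}$.*

(ii) *If $2M\equiv\gamma^2\pmod{15}$ and $M\notin\{23,47,263\}$, then $2M=x^2+15y^2+30z^2$ with $x,y,z$ odd and $x\equiv\gamma\pmod{15}$.*

*Remark* 1.4. (a) All six exceptions are necessary. In each part, the odd solutions for the three excluded numbers have $|x|=1$, $|x|=7$ and $|x|\in\{11,19\}$ respectively. So the conclusion fails for $\gamma=4,2,1$ respectively.

(b) Moving between representations at a split prime goes back to Linnik (see [EMV]). The use of isometries of infinite order in universality proofs is familiar from [O] and [JOS]. Cao et al. [C] combine moves at 2 and 3 in a computer-assisted treatment of a sum that is not on Sun's list. We use two split primes at once, and classify by hand the two-dimensional patterns that a counterexample would produce.

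Over $\mathbb N$ we prove two partial results. The first strengthens Sun's theorem that $p_4+p_5+p_6$ is universal over $\mathbb Z$.

**Theorem 1.5.** *Every $n\in\mathbb N$ equals $p_4(x)+p_5(y)+p_6(z)$ with $x,z\in\mathbb N$ and $y\in\mathbb Z$. If $25$ or $49$ divides $6n+1$, then we may also take $y\in\mathbb N$.*

For the second we use the table below. If $n$ is the value of the sum at $(x,y,z)$, then
$$L(n)=c^2+g(a^2+\delta b^2).\tag{1.3}$$
By (1.1), each starred line stands for two of the 95 sums, so the table covers 31 of them.

| sum | $L(n)$ | $(g,\delta)$ | $(c,a,b)$ |
|---|---|---|---|
| $p_3+p_3+p_5$ \* | $24n+7$ | $(3,1)$ | $(6z-1,2x+1,2y+1)$ |
| $p_3+p_3+4p_5$ \* | $24n+10$ | $(3,1)$ | $(12z-2,2x+1,2y+1)$ |
| $2p_3+p_4+2p_5$ \* | $12n+4$ | $(3,1)$ | $(6z-1,2x+1,2y)$ |
| $2p_3+p_4+p_8$ \* | $12n+7$ | $(3,1)$ | $(6z-2,2x+1,2y)$ |
| $p_4+p_4+p_5$ | $24n+1$ | $(3,1)$ | $(6z-1,2x+2y,2x-2y)$ |
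| $p_3+2p_4+p_5$ | $24n+4$ | $(3,1)$ | $(6z-1,2x+1,4y)$ |
| $p_3+4p_3+p_5$ | $24n+16$ | $(3,1)$ | $(6z-1,2x+1,4y+2)$ |
| $p_3+p_4+p_5$ | $24n+4$ | $(3,2)$ | $(6z-1,2x+1,2y)$ |
| $p_3+2p_3+p_5$ | $24n+10$ | $(3,2)$ | $(6z-1,2x+1,2y+1)$ |
| $p_3+2p_3+4p_5$ | $24n+13$ | $(3,2)$ | $(12z-2,2x+1,2y+1)$ |
| $p_3+p_4+2p_8$ | $24n+19$ | $(3,2)$ | $(12z-4,2x+1,2y)$ |
| $p_4+2p_4+p_5$ | $24n+1$ | $(3,2)$ | $(6z-1,4y,2x)$ |
| $p_3+p_4+2p_5$ | $48n+10$ | $(3,2)$ | $(12z-2,4y,2x+1)$ |
| $p_3+p_4+p_8$ | $48n+22$ | $(3,2)$ | $(12z-4,4y,2x+1)$ |
| $p_3+2p_3+p_8$ | $48n+34$ | $(3,2)$ | $(12z-4,4y+2,2x+1)$ |
| $p_3+4p_4+p_5$ | $6n+1$ | $(3,2)$ | treated separately |
| $p_3+p_4+p_6$ | $8n+2$ | $(1,2)$ | $(4z-1,2x+1,2y)$ |
| $p_3+2p_3+p_6$ | $8n+4$ | $(1,2)$ | $(4z-1,2x+1,2y+1)$ |
| $2p_3+p_4+p_6$ \* | $8n+3$ | $(2,1)$ | $(4z-1,2x+1,2y)$ |
| $p_3+p_3+p_{10}$ \* | $16n+13$ | $(2,1)$ | $(8z-3,2x+1,2y+1)$ |
| $p_3+p_4+p_{10}$ | $16n+11$ | $(2,2)$ | $(8z-3,2x+1,2y)$ |
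| $p_3+2p_3+p_{10}$ | $16n+15$ | $(2,2)$ | $(8z-3,2x+1,2y+1)$ |
| $p_3+p_4+p_7$ | $40n+14$ | $(5,2)$ | $(10z-3,2x+1,2y)$ |
| $p_3+p_4+p_{12}$ | $80n+74$ | $(5,2)$ | $(20z-8,4y,2x+1)$ |
| $p_3+2p_3+2p_7$ | $80n+66$ | $(5,2)$ | $(20z-6,4y+2,2x+1)$ |

**Theorem 1.6.** *Fix one of these 31 sums and an odd prime $q\nmid g$. Assume that $q\ne7$ if $(g,\delta)=(2,1)$, and that $q\ne3$ if $g=5$. Then the sum represents over $\mathbb N$ every $n\in\mathbb N$ with $q^2\mid L(n)$.*

*Remark* 1.7. In particular, the two universality assertions in [S, Conjecture 1.3(i)] hold whenever $24n+1$, respectively $6n+1$, is not squarefree. Over $\mathbb Z$, results of this kind for other sums appear in [OS], [S, Theorem 1.7(v)] and [W]. We do not prove full universality over $\mathbb N$ for any sum.

Section 2 sets up the trees on which we work. Theorem 1.3 is proved in Section 3 and Theorem 1.1 in Section 4. Sections 5 and 6 contain the proofs of Theorems 1.5 and 1.6.

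## 2. Some auxiliary results

Let $\ell\in\{3,5\}$ and $p=15/\ell$. Let $V$ be the space of elements of trace zero in the rational quaternion algebra ramified at $\ell$ and $\infty$. Write $Q$ for the reduced norm and put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. A *vertex* is a lattice $\mathcal O\cap V$, where $\mathcal O$ is a maximal order. We need the following standard facts (see [V, Chapters 23, 25 and 30] and [A]).

**Lemma 2.1.** (i) *The isometries of $V$ permute the vertices transitively. A vertex is determined by its localizations, and finitely many of these may be changed independently.*

(ii) *For a prime $q\ne\ell$, the localizations at $q$ form a $(q+1)$-regular tree, in which $L$ and $L'$ are adjacent if and only if $[L:L\cap L']=q$. These intersections are the sublattices $\{x:q\mid B(x,w)\}$, where $w$ runs over the isotropic lines of $L/qL$.*

(iii) *Let $M$ be a positive integer with $\ell$ inert in $K=\mathbb Q(\sqrt{-M})$. Then $Q(v)=M$ for some $v\in V$. Let $q\ne\ell$, and let $q^k$ exactly divide the conductor of $\mathbb Z[\sqrt{-M}]$. The localizations at $q$ that contain $v$ are those within distance $k$ of a* core*, which is a vertex, an edge or a two-sided infinite line according as $q$ is inert, ramified or split in $K$. At distance exactly $k$ the vector $v$ is primitive. If the core is a line, it determines $v$ up to a scalar.*

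Fix a positive integer $M$ and an integer $\kappa$ prime to 15 such that
$$\begin{cases}\kappa^2\equiv 4M\pmod{15}&\text{if }\ell=3,\\ \kappa^2\equiv 8M\pmod{15}\ \text{ and }\ \kappa\equiv-1\pmod 3&\text{if }\ell=5.\end{cases}$$
Then $\ell$ is inert and $p$ is split in $K$. Choose $v$ with $Q(v)=M$. At every odd prime other than $p$, fix a localization in which $v$ is primitive, in such a way that almost all of them come from one vertex.

At $p$, the localizations containing $v$ form a line, which we index by $t\in\mathbb Z$. For each $t$, varying the localization at 2 gives a 3-regular tree of vertices, which we call *sheet $t$*. From now on, the core and $k$ refer to the prime 2, and $\mathcal T$ is the subtree of vertices containing $v$. If $M\equiv3\pmod4$, then $k=1$. If $k=0$, or if $M$ is even and $k=1$, then the core is an edge.

**The case $\ell=5$.** Every vertex has coordinates $x\in\mathbb Z^3$ in which
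$$Q(x)=2(x_1^2+x_2^2+x_3^2)-x_1x_2-x_1x_3-x_2x_3.$$
Its vectors of norm 2 are $\pm e_1,\pm e_2,\pm e_3$. Put $\sigma=x_1+x_2+x_3$ and $c_i=B(x,e_i)=5x_i-\sigma$. Since $8Q\equiv\sigma^2\pmod5$, we can choose the sign of the coordinates so that $v$ has $c_i\equiv\kappa\pmod 5$. They are then unique up to permutation.

The half-turn about $e_1$ is
$$r_1(x)=\Bigl(\frac{c_1}2-x_1,\,-x_2,\,-x_3\Bigr)\equiv(\sigma,-x_2,-x_3)\pmod3.\tag{2.1}$$
It preserves $c_1$, and it gives the coordinates at the neighbour *in direction 1*. Directions 2 and 3 are defined in the same way.

**The case $\ell=3$.** Every vertex is isometric to $x^2+xy+y^2+3z^2$. We use integer coordinates $(c_1,c_2,c_3;z)$ with $c_1+c_2+c_3=0$ and $c_1\equiv c_2\equiv c_3\pmod3$. With $d=(c_2-c_3)/3$ we have
$$4Q=\tfrac23(c_1^2+c_2^2+c_3^2)+12z^2=c_1^2+3d^2+3(2z)^2.\tag{2.2}$$
We choose the sign so that $v$ has $c_i\equiv\kappa\pmod3$. The coordinates are then unique up to the order of the $c_i$ and the sign of $z$. The coordinates at the neighbour in direction 1 are obtained by keeping $c_1$ and interchanging $d$ and $2z$. Directions 2 and 3 are similar.

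In both cases, the edge in direction $i$ from a vertex of $\mathcal T$ leaves $\mathcal T$ if and only if $c_i$ is odd. We give this edge the *label* $c_i/\kappa \bmod p$. Thus label 1 means that $c_i\equiv\kappa\pmod{15}$.

**Lemma 2.2.** *Up to the order of the directions, each vertex of $\mathcal T$ has one of the following types.*

| $\ell$ | type | labels | types of the neighbours |
|---|---|---|---|
| 5 | $P$: $x\equiv(1,0,0)$ | $-1,1,1$ | $P,T,T$ |
| 5 | $Z$: $x\equiv(-1,0,0)$ | $1,-1,-1$ | $Z,T,T$ |
| 5 | $T$: $x\equiv(1,-1,0)$ | $1,-1,0$ | $P,Z,T$ |
| 3 | $A$ | $1,1,-2$ | $C,C,D'$ |
| 3 | $A'$ | $-1,-1,2$ | $C,C,D$ |
| 3 | $C$ | $1,-1,0$ | $A,A',C$ |
| 3 | $D$ | $1,2,2$ | $D,A',A'$ |
| 3 | $D'$ | $-1,-2,-2$ | $D',A,A$ |

*Here the congruences are modulo 3. For $\ell=3$, the edge in direction 1 is $DD$ or $D'D'$ exactly when $d\equiv z\equiv0\pmod5$.*

*Proof.* For $\ell=5$, the solutions of $Q(x)\equiv2\pmod3$ are $\pm e_i$ and $e_i-e_j$. The table then follows from (2.1).

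For $\ell=3$, divide (2.2) by $\kappa^2$ to get $u^2+3a^2+3b^2\equiv1\pmod5$, where $u$ is the label of the edge. The other labels are $2u\pm a$ at one end and $2u\pm b$ at the other. Up to signs and order, $(a,b)$ is $(0,0)$ or $(1,2)$ if $u=\pm1$, is $(1,1)$ if $u=0$, and is $(0,2)$ if $u=\pm2$. ∎

For $\ell=5$, if direction 1 has label 1, then 3 divides $x_2$ or $x_3$. If $x_3=3z$, say, then
$$8M=c_1^2+15(x_2-z)^2+120z^2.\tag{2.3}$$

**Lemma 2.3.** (i) *Let $\ell=3$ and $M\equiv7\pmod8$. If an edge of the core has label 1, then $M=x^2+15y^2+15z^2$ with $x,y,z$ odd and $2x\equiv\kappa\pmod{15}$.*

(ii) *Let $\ell=5$ and $M\equiv3\pmod4$. If an edge with exactly one end on the core has label 1, then $2M=x^2+15y^2+30z^2$ with $x,y,z$ odd and $2x\equiv\kappa\pmod{15}$.*

*Proof.* Since $k=1$, a vertex of $\mathcal T$ lies on the core if and only if all the $c_i$ are even.

(i) By (2.2), $z$ is odd on the core. Apply this at both ends of the edge. It gives $M=(c_1/2)^2+3(a^2+b^2)$ with $a,b$ odd, and so $c_1/2$ is odd. Label 1 implies $5\mid a^2+b^2$, and then $(a^2+b^2)/5$ is a sum of two odd squares.

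(ii) Here a vertex of $\mathcal T$ lies on the core if and only if all the $x_i$ are odd. By (2.1), an edge leaving the core in direction 1 has $c_1/2$ odd. Now divide (2.3) by 4. ∎

We also need to pass between sheets. For $\ell=5$, the four sublattices of index 3 in Lemma 2.1(ii) are given by $3\mid\sigma$ and by $3\mid x_i$ for $i=1,2,3$. The coordinates at the corresponding neighbours are
$$h(x)=\tfrac23\sigma\,(1,1,1)-x,\qquad g_3(x)=x-\tfrac23x_3\,(1,1,3),\tag{2.4}$$
and similarly $g_1(x)$ and $g_2(x)$. These isometries preserve $\sigma$ modulo 5. They are congruent to the identity modulo 2, so they preserve the numbering of the three directions.

For $\ell=3$, the intersection of the two ends of an edge is the lattice $c^2+3a^2+3b^2$, where $(c,a,b)=(c_1/2,\pm d/2,\pm z)$. Its vectors of norm 1 are $\pm(1,0,0)$. Among the six sublattices of index 5 in Lemma 2.1(ii), these vectors lie in exactly the two given by $b\equiv\pm2a\pmod5$. The coordinates at the corresponding neighbour are obtained from
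$$a+bi\longmapsto(a+bi)\,\frac{1\mp2i}{1\pm2i},\tag{2.5}$$
with $c$ unchanged. This map is congruent to the identity modulo 4, so it preserves each end of the edge. Its image satisfies $b\equiv\mp2a\pmod 5$.

## 3. Proof of Theorem 1.3

We begin with a combinatorial lemma. Consider sets $S_t\subseteq\mathbb Z$ for $t\in\mathbb Z$. We call them *strips*, and call their elements *marks*. *Row $t$* consists of $S_{t-1}$ and $S_t$. We impose two conditions.

(a) The two strips of a row are disjoint. Their union is a two-sided infinite sequence of *pairs* $\{s,s+2\}$, each containing one mark of each strip. The interval from the end of one pair to the start of the next, called a *joint*, has length 1 or 3. The ends of a joint of length 1 belong to different strips.

A joint has *kind* I if its length is 1. A joint of length 3 has kind II if its ends belong to different strips, and kind III otherwise. For a mark in a given row, put $\eta=1$ if it is the left member of its pair and $\eta=-1$ otherwise. Put $\lambda=1$ or $-1$ according as the joint touching it has length 1 or 3.

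(b) For each mark of $S_t$, the product $\eta\lambda$ takes opposite values in rows $t$ and $t+1$.

**Lemma 3.1.** *Under* (a) *and* (b)*, there is a row whose joints are all of kind* I*, or all of kind* II*, or periodically of kinds* III, III, I.

*Proof.* The pairs match the marks of adjacent strips in order. So we can number the marks of all strips consistently. Let *gap $j$* of a strip be the distance from mark $j$ to mark $j+1$. For two consecutive marks of a strip $S$ in a given row, the possibilities are as follows.

| values of $\eta$ | joint | gap of $S$ | gap of the other strip |
|---|---|---|---|
| equal | I | 3 | 3 |
| equal | II | 5 | 5 |
| $+$ then $-$ | III | 7 | 3 |
| $-$ then $+$ | III | 3 | 7 |

Call a mark *positive* if $\eta=1$ in both of its rows, *negative* if $\eta=-1$ in both, and *mixed* otherwise.

By (b), the joints to the left of a positive mark have different lengths in its two rows. By the table, the gap on its left is then 3 and the preceding mark is mixed. In particular, the mark after a positive mark is not positive, so the gap to the right of a positive mark is 7. The mirror statements hold for negative marks. Conversely, a gap 7 runs from a positive mark to a negative one, so it lies between two gaps 3.

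For a mixed mark, (b) says that the left joint in the row with $\eta=1$ and the right joint in the other row have equal length.

Suppose first that no strip has a gap 7. Then all marks are mixed, and corresponding joints in the two rows of a strip have the same length. Hence consecutive joints have the same length, and they are all of kind I or all of kind II.

Now suppose that gap $j$ of $S$ is 7. Then mark $j+1$ is negative, gap $j+1$ is 3, and mark $j+2$ is mixed. In the row where mark $j+2$ has $\eta=1$, its left joint has kind III, so the other strip $S'$ has gap $j+1$ equal to 7. Therefore gap $j+2$ of $S'$ is 3, and gap $j+2$ of $S$ is not 5.

In its second row, mark $j+2$ has $\eta=-1$ and a right joint of length 3. By the table, this joint has kind III and gap $j+2$ of $S$ is 3. It follows that mark $j+3$ is positive and gap $j+3$ is 7.

Repeating this argument in both directions shows that the gaps of $S$ are periodically $7,3,3$. The same holds for $S'$, with the gaps 7 in different places. So the row formed by $S$ and $S'$ has joints III, III, I periodically. ∎

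Let $M\equiv7\pmod8$, so that the core is a line. We say that $(v,\kappa)$ is *blocked* if no sheet contains an edge as in Lemma 2.3.

**Lemma 3.2.** *If $(v,\kappa)$ is blocked, then $M\in\{31,79,631\}$ for $\ell=3$, and $M\in\{23,47,263\}$ for $\ell=5$.*

*Proof.* Let $L_{s,t}$, for $s\in\mathbb Z$, be the consecutive vertices of the core in sheet $t$. We define strips by
$$S_t=\{s:\ L_{s,t}\cap L_{s,t+1}\text{ has no vector of norm }2\}\qquad(\ell=5),$$
$$S_t=\{s:\ L_{s,t}\cap L_{s+1,t}\cap L_{s,t+1}\cap L_{s+1,t+1}\text{ has a vector of norm }1\}\qquad(\ell=3).$$
Both strips of row $t$ can be read off in sheet $t$. They correspond to the two isotropic lines modulo $p$ that are orthogonal to $v$. We verify (a) and (b), and show that the kinds of the joints determine how the core continues.

*Case* 1. $\ell=5$.

Every edge with label 1 at a vertex of the core lies on the core. By Lemma 2.2, the core therefore consists of blocks $TPT$, separated by nothing or by $ZZ$. The marks are the vertices with $3\mid\sigma$, that is, those of type $T$.

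The map $r_i$ interchanges the conditions $3\mid\sigma$ and $3\mid x_i$, and preserves the other two conditions. Hence the two ends of an edge $TT$ belong to different strips. At a vertex with $x\equiv\pm(1,0,0)$, the strips are given by $3\mid x_2$ and $3\mid x_3$. So its two neighbours of type $T$ are attached to different strips. This proves (a). It also shows that the two ways of leaving a segment $ZZ$ give joints of different kinds. All other steps along the core are forced by the lengths of the joints.

At a mark, let $i$ and $j$ be the directions of the core to the left and to the right. A direction with coordinate $1,-1,0$ modulo 3 leads to $P,Z,T$ respectively. Hence
$$x_j-x_i\equiv\eta\lambda\pmod3.$$
The passage to the other row of this mark is given by $h$, which changes the sign of $x_j-x_i$. This proves (b).

*Case* 2. $\ell=3$.

No edge of the core has label 1. So the core has no vertex of type $A$, and consequently none of type $D'$. Its edge labels form blocks $(-1,0,-1)$, separated by nothing or by $(2,2)$. The marks are the edges with $a^2+b^2\equiv0\pmod5$, that is, those with label $-1$. Each belongs to exactly one strip, because $(a,b)\not\equiv(0,0)\pmod 5$ there.

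On an edge of the core, $c,a,b$ are odd. Order $a,b$ and choose their signs so that the preceding and following edges have first coordinates $(3a-c)/2$ and $(3b-c)/2$. These are odd, so the signs are characterized by $a\equiv b\equiv c\pmod4$.

An edge $CA'$ singles out one of the two isotropic lines orthogonal to $v$, namely the one orthogonal to its vectors of norm 1. A reflection that fixes $v$ modulo 5 interchanges these two lines. At a vertex of type $A'$, the transposition of the two directions with label $-1$ is such a reflection. So these two edges are attached to different strips. At a core edge with label 0 we have $a\equiv b\pmod5$, and interchanging $a$ and $b$ shows the same for the two adjacent core edges. This proves (a). It also shows that the two ways of leaving a segment $(2,2)$ give joints of different kinds. Again all other steps are forced by the lengths of the joints.

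At a mark, let $u'$ and $u''$ be the labels of the preceding and following edges. Then $(a,b)$ is proportional to $(2u'-1,2u''-1)$ modulo 5. One of $u',u''$ is 0 and the other is $-1$ or 2. The four possibilities give
$$b\equiv2\eta\lambda a\pmod5.$$
The map (2.5) preserves our sign convention, so (b) follows.

We now treat the two cases together. By Lemma 3.1, some row has one of three sequences of joints. Suppose that two blocked pairs $(v,\kappa)$ and $(v',\kappa')$, for the same $\ell$, have rows with the same sequence. Identify their coordinates at the middle positions of corresponding blocks, with the same directions to the left and to the right. Then $v/\kappa\equiv v'/\kappa'\pmod p$. So the labels, the types and the two isotropic lines agree throughout the sheet, and by the above the two cores coincide.

By Lemma 2.1(iii), $v$ and $v'$ are then proportional. Both are primitive at every odd prime and have odd norm, so $v'=\pm v$. Thus at most three values of $M$ occur for each $\ell$. By Remark 1.4(a) and Lemma 2.3, the three stated values do occur. ∎

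*Proof of Theorem* 1.3. Take $\ell=3$ for part (i) and $\ell=5$ for part (ii). Let $\kappa=\pm2\gamma$, with $\kappa\equiv-1\pmod3$. By Lemma 3.2, $(v,\kappa)$ is not blocked. Apply Lemma 2.3, and change the sign of $x$ if necessary. ∎

## 4. Proof of Theorem 1.1

**Lemma 4.1.** *Suppose that the core is an edge.*

(i) *If $\ell=5$ and this edge is $PP$ or $ZZ$ in every sheet, then $M=2\cdot4^k$.*

(ii) *If $\ell=5$, it is not $TT$ in every sheet.*

(iii) *If $\ell=3$ and it is $DD$ or $D'D'$ in every sheet, then $M=4^k$.*

*Proof.* Take coordinates at an end of the core, with the core in direction 1. The maps (2.4) preserve this convention.

(i) In every sheet, 3 divides $x_2$ and $x_3$. If these are not always zero, choose coordinates for which $\min(\operatorname{ord}_3x_2,\operatorname{ord}_3x_3)$ is least. Say the minimum is $\operatorname{ord}_3x_3$. Then $g_3$ replaces $x_2$ by $x_2-2x_3/3$, which has smaller order. This is a contradiction, so $x_2=x_3=0$. As $v$ is primitive at the odd primes, $M=2\cdot4^k$.

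(ii) Otherwise 3 divides $x_1$ and $\sigma$ in every sheet. The map $h$ replaces $x_1$ by $2\sigma/3-x_1$, and $g_1$ replaces $\sigma$ by $\sigma-10x_1/3$. The same argument gives $\sigma=0$, which contradicts $5\nmid M$.

(iii) In every sheet, $5\mid a+bi$. If $a+bi\ne0$, repeated use of (2.5) removes all its factors $1+2i$, which is impossible. So $a=b=0$ and $M=4^k$. ∎

The *depth* of a vertex is its distance from the core. Its *children* are its neighbours of greater depth. A vertex off the core has two children. A vertex on the core has three, two or one, according as the core is a vertex, an edge or a line. The *leaves* are the vertices of depth $k$. Each leaf has exactly one neighbour in $\mathcal T$, which we call its *parent*, also when $k=0$.

**Lemma 4.2.** *For $1\le j\le k$, the vertices of depths $j-1$ and $j$ in a sheet cannot all have the same type.*

*Proof.* By Lemma 2.2, a vertex has at most one neighbour of its own type. But a vertex of depth $j-1$ has at least two neighbours of depth $j-1$ or $j$. ∎

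*Proof of Theorem* 1.1. Let $n\in\mathbb N$. An odd integer congruent to $\pm2$ modulo 15 has the form $\pm(30z-13)$. We use this together with (1.2).

(a) *The sums $p_3+p_3+p_{17}$ and $2p_3+p_4+p_{17}$.* Theorem 1.3(i) with $\gamma=2$ gives
$$120n+199=15(2x+1)^2+15(2y+1)^2+(30z-13)^2.$$
Hence $n=p_3(x)+p_3(y)+p_{17}(z)$. The second sum follows from (1.1).

(b) *The sum $p_3+2p_3+p_{17}$.* With $M=60n+107$, we need
$$2M=15(2x+1)^2+30(2y+1)^2+(30z-13)^2.$$
If $n$ is odd, this is Theorem 1.3(ii). If $n$ is even, take $\ell=5$ and $\kappa=-4$. Then $M\equiv3\pmod8$, so the core is a single vertex. Every type has an edge with label 1, so Lemma 2.3(ii) applies.

(c) *The sum $p_3+p_4+p_{17}$.* Take $\ell=5$, $M=15n+23$ and $\kappa=2$. We need
$$8M=15(2x+1)^2+120y^2+(30z-13)^2.$$
By (2.3), it suffices to find an edge with label 1 that leaves $\mathcal T$. Suppose that there is none in any sheet. Then each leaf is a $T$ with parent $P$, or a $Z$ with parent $Z$.

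If $k=0$, the core is $ZZ$ in every sheet, so $M=2$ by Lemma 4.1.

Let $k=1$. No type has three admissible leaves, so the core is not a vertex. If the core were a line, all its vertices would be of type $P$ or $Z$. Each would have two neighbours of type $T$, and one of these would lie on the core, which is impossible.

In all remaining cases with $k\ge1$, each vertex of depth $k-1$ has two children. So it has type $P$, and its third neighbour has type $P$ as well. Lemma 4.2 forces $k=1$. Then the core is $PP$ in every sheet, so $M=8$.

Both values of $M$ contradict $M\ge23$.

(d) *The sum $p_3+p_5+4p_7$.* Take $\ell=5$, $M=30n+32$ and $\kappa=-1$. Suppose that some leaf has type $T$, and write $\sigma=3w$ there. Since $M$ is even and the $c_i$ are not all even, exactly one $x_i$ is odd. So $w$ is odd. With $\omega=e^{2\pi i/3}$ we have
$$3Q(x)=\sigma^2+5|x_1+x_2\omega+x_3\omega^2|^2.$$
Hence $M=3w^2+5|\beta|^2$ for some $\beta\in\mathbb Z[\omega]$ of odd norm. A suitable associate of $\beta$ is $(b+a\sqrt{-3})/2$ with $a,b$ odd. Thus
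$$120n+128=15a^2+5b^2+12w^2.$$
Here $3\nmid b$ and $w\equiv\pm3\pmod{10}$, so $n$ is represented by $p_3+p_5+4p_7$.

Now suppose that no leaf in any sheet has type $T$. If $k=0$, the core is always $PP$ or $ZZ$, so $M=2$, which is false. If $k\ge1$, each vertex of depth $k-1$ has two children, because $M$ is even. So this vertex and its third neighbour have type $T$. By Lemma 4.2, $k=1$ and the core is always $TT$. This contradicts Lemma 4.1(ii).

(e) *The sum $p_3+2p_4+p_{17}$.* Take $\ell=3$, $M=30n+46$ and $\kappa=2$. Suppose that an edge with label 1 leaves $\mathcal T$. Then $5\mid d^2+4z^2$ in (2.2), and we obtain
$$120n+184=c_1^2+15(a^2+b^2)$$
with $c_1$ and $a$ odd and $c_1\equiv2\pmod{15}$. Reduction modulo 8 gives $4\mid b$, so $n$ is represented.

Suppose that there is no such edge in any sheet. Then each leaf is an $A'$, a $D'$, a $C$ with parent $A$, or a $D$ with parent $D$. Lemma 2.2 yields the following.

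- If $k=0$, the core is $DD$ or $D'D'$.
- If $k\ge1$, each vertex of depth $k-1$ has two children, so it has type $A$ or $D$. For $k=1$, the core is therefore $DD$.
- A vertex of depth $k-2$ with at least two children has type $D'$ and exactly two children. Its third neighbour has type $D'$.

By Lemma 4.2, the last statement excludes $k\ge3$. For $k=2$, it shows that the core is an edge $D'D'$ or a line. Whenever the core is an edge, Lemma 4.1(iii) gives $M\le16$, which is false.

So $k=2$ and the core is a line, and hence $M/4\equiv7\pmod8$. Each vertex of the core has a child of type $A$ or $D$. Therefore the core contains no vertex $A$ and no edge $DD$, and so it has no edge with label 1. This means that $(v/2,1)$ is blocked. By Lemma 3.2 and $M/4\equiv4\pmod{15}$, we get $M/4=79$. Then $n=9=p_3(1)+2p_4(2)+p_{17}(0)$.

This completes the proof of Theorem 1.1. ∎

## 5. Proof of Theorem 1.5

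**Lemma 5.1.** *Let $n\ge1$ and $\varepsilon=\pm1$. Then $24n+4=c^2+3a^2+6b^2$ with $c$ odd, $b$ even, $a>0$ and $a\equiv\varepsilon\pmod4$.*

*Proof.* Call $(u,v,s)$ a *solution* if $u,v$ are odd, $s$ is even, $\gcd(u,v,s)=1$, and
$$12n+2=X^2+Y^2+E^2,\qquad X=u+s,\quad Y=v+s,\quad E=s-u-v.$$
By a theorem of Gauss (see [G]), every positive integer congruent to 2 modulo 4 is a sum of three squares with no common factor. For $12n+2$, two of the three numbers are odd and exactly one is divisible by 3. Choosing their signs so that their sum is divisible by 3 gives a solution.

Every solution satisfies $24n+4=(u+2v)^2+3u^2+6s^2$. We may interchange $u$ and $v$, negate $s$, or negate all three entries. Negating whichever of $X,Y,E$ is divisible by 3 also gives a solution, namely
$$\bigl(u+\tfrac23E,\ v+\tfrac23E,\ s-\tfrac23E\bigr)\quad\text{if }3\mid E,\tag{5.1}$$
$$\bigl(u-\tfrac43X,\ v+\tfrac23X,\ s-\tfrac23X\bigr)\quad\text{if }3\mid X,\tag{5.2}$$
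and symmetrically if $3\mid Y$.

Suppose that the lemma fails. Then $|u|\equiv|v|\equiv-\varepsilon\pmod4$ for all solutions, so the residues of $u,v$ modulo 4 determine their signs. Thus (5.1) preserves both signs. The move (5.2) preserves the sign of $u$ and reverses that of $v$.

Consider a solution with $u,v>0$ and $s\ge0$. At $(u,v,-s)$ the move (5.1) would make $u+v$ negative. So, by symmetry, we may assume that (5.2) applies there. Then $v+\frac23(u-s)<0$, and hence $s>u+v$. At $(u,v,s)$ we have $X,Y>0$, so no sign can be reversed, and (5.1) must apply. As $0<E<s$, the new solution has $u',v',s'>0$ and $s'-u'-v'=-E<0$. This contradicts the inequality just proved.

So $uv<0$ for every solution, and only (5.1) ever applies. It replaces $u+v$ by $(4s-(u+v))/3$. Applying it with both signs of $s$, we see that if $3^e$ divides $u+v$ and $s$ for all solutions, then so does $3^{e+1}$. Hence $u+v=s=0$. Then $u=\pm1$ and $n=0$, a contradiction. ∎

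*Proof of Theorem* 1.5. The equation $n=p_4(x)+p_5(y)+p_6(z)$ is equivalent to
$$24n+4=(6y-1)^2+3(4z-1)^2+6(2x)^2.$$
So the first assertion is trivial for $n=0$, and follows from Lemma 5.1 with $\varepsilon=-1$ for $n\ge1$.

Now let $6n+1=q^2(6n'+1)$ with $q\in\{5,7\}$. If $n'=0$, then $n=4=p_4(2)$ or $n=8=p_4(1)+p_5(1)+p_6(2)$. Otherwise apply Lemma 5.1 to $n'$, with $q\varepsilon\equiv-1\pmod4$. Choose the sign of $c$ so that $qc\equiv-1\pmod6$. We have
$$25(c^2+6b^2)=(-c\pm12b)^2+6(b\pm2c)^2,$$
$$49(c^2+6b^2)=(-5c\pm12b)^2+6(5b\pm2c)^2.$$
In the identity for $q$, both first entries on the right are congruent to $qc$ modulo 6. If $qc<0$, one of them is positive. In either case $24n+4=C^2+3(qa)^2+6D^2$ with $C>0$, $C\equiv-1\pmod6$ and $D$ even. ∎

## 6. Proof of Theorem 1.6

Let $R=\mathbb Z[\sqrt{-\delta}]$. With $u=a+b\sqrt{-\delta}$, the form in (1.3) is $c^2+g|u|^2$.

**Lemma 6.1.** *For $g,\delta,q$ as in Theorem 1.6, there are $\alpha,\beta\in R$ with $q=|\alpha|^2+g|\beta|^2$ and $|\alpha|^2<q/2$. If $g=1$, we may take $\beta\in\sqrt{-2}\,R$.*

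*Proof.* The case $g=1$ follows from the case $(g,\delta)=(2,2)$. In the other cases, $|\alpha|^2+g|\beta|^2=f(x,y,z)+et^2$ as in the table below, where $t$ is a coordinate of $\beta$. By [D, pp. 112–113], $f$ represents every positive integer prime to $r$.

| $(g,\delta)$ | $f$ | $e$ | $r$ | remaining $q$ | norm of $\beta$ |
|---|---|---|---|---|---|
| $(2,1)$ | $x^2+y^2+2z^2$ | 2 | 2 | 5, 17 | 2, 8 |
| $(2,2)$ | $x^2+2y^2+4z^2$ | 2 | 2 | 5, 7, 17 | 2, 3, 8 |
| $(3,1)$ | $x^2+y^2+3z^2$ | 3 | 3 | 7, 11 | 2, 2 |
| $(3,2)$ | $x^2+2y^2+3z^2$ | 6 | 2 | 5, 13, 17, 19, 23, 53 | 1, 4, 3, 6, 4, 17 |
| $(5,2)$ | $x^2+2y^2+5z^2$ | 10 | 5 | 7, 23, 29, 31, 37, 83, 89 | 1, 4, 4, 6, 4, 16, 16 |

Take $t=\lfloor\sqrt{q/e}\rfloor$. Then $f$ represents $q-et^2$. Moreover $et^2>q/2$ unless $q<e$, $2e<q<4e$ or $8e<q<9e$. The last two columns settle these remaining primes. ∎

**Lemma 6.2.** *Let $c\ne0$ be an integer and let $u\in R$. Then $q^2(c^2+g|u|^2)=c'^2+g|u'|^2$, where*
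$$cc'<0,\qquad c'\equiv qc\pmod{2g},\qquad u'\equiv u\pmod{2R}.$$
*Moreover $c'\equiv qc\pmod4$ if $g=1$, and also if $\delta=2$ and both $c$ and $\operatorname{Re}u$ are even.*

*Proof.* Take $\alpha,\beta$ from Lemma 6.1, and put
$$U=\begin{pmatrix}\bar\alpha&-\sqrt g\,\bar\beta\\ \sqrt g\,\beta&\alpha\end{pmatrix},\qquad H=\begin{pmatrix}c&\sqrt g\,\bar u\\ \sqrt g\,u&-c\end{pmatrix}.$$
Then $UU^*=qI$. The matrix $UHU^*$ has the same shape as $H$, with
$$c'=(|\alpha|^2-g|\beta|^2)c-2g\operatorname{Re}(\alpha\bar\beta u),\qquad u'=2\alpha\beta c+\alpha^2u-g\beta^2\bar u.$$
Comparing determinants gives the identity. Since $|\alpha|^2<g|\beta|^2$, one of the choices $\pm\beta$ gives $cc'<0$. Conjugation is trivial modulo $2R$, so $u'\equiv qu\equiv u\pmod{2R}$. The congruences for $c'$ follow from
$$c'-qc=-2g\bigl(|\beta|^2c+\operatorname{Re}(\alpha\bar\beta u)\bigr),$$
because elements of $\sqrt{-2}\,\mathbb Z[\sqrt{-2}]$ have even norm and even real part. ∎

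*Proof of Theorem* 1.6. We first leave aside $p_3+4p_4+p_5$. Put $\rho=g$ if $g\ge3$, and $\rho=4$ otherwise. Let $c_0$ be the tabulated value of $c$ at $z=0$. Call an integer triple $(c,a,b)$ *admissible* if it has the tabulated parities. For $p_3+p_4+p_8$ we also require $4\mid c$.

Reduce (1.3) modulo 16 and modulo $g$. This shows, line by line, that an admissible solution has $c\equiv\pm c_0\pmod\rho$. It also shows that an admissible solution with $c\equiv c_0\pmod\rho$ has the tabulated form with $x,y,z\in\mathbb Z$. The first two summands are multiples of $p_3$ or $p_4$, so $x$ and $y$ can be taken in $\mathbb N$. It therefore suffices to find such a solution with $c>0$.

We claim that $L'=L(n)/q^2$ has an admissible representation.

If $g\in\{1,3\}$, or if the sum is $2p_3+p_4+p_6$, then $L'=L(n')$ with $n'\in\mathbb N$. In these cases the sum is universal over $\mathbb Z$, by (1.1) and [S, Section 1 and Theorems 1.7 and 1.14].

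For the other sums we use the following results from [D, pp. 112–113]. In each case the required parities are automatic.

- The form $x^2+2y^2+2z^2$ represents all positive integers $\equiv5\pmod8$.
- The form $x^2+2y^2+4z^2$ represents all positive odd integers.
- The form $x^2+5y^2+40z^2$ represents all positive integers that are $\equiv6\pmod8$ and $\equiv\pm1\pmod5$.
- The form $2x^2+5y^2+10z^2$ represents all positive integers that are $\equiv1\pmod4$ and $\equiv\pm2\pmod5$. We apply this to $L'/2$ in the last two lines of the table.

This proves the claim.

Let $(c,a,b)$ be an admissible representation of $L'$. Then $c\ne0$, since $c$ is prime to $\rho$. Multiplication by $q$ gives an admissible solution of (1.3), and Lemma 6.2 gives a second one. Their first coordinates have opposite signs and are congruent modulo $\rho$. After negating both if necessary, they are congruent to $c_0$. The positive one gives the required representation.

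Finally consider $p_3+4p_4+p_5$. By [S, Theorem 1.7(i)], every positive integer congruent to 1 modulo 6 is represented by $x^2+3y^2+24z^2$. Apply this to $(6n+1)/q^2$ and argue as above. We obtain $6n+1=c^2+3a^2+24b^2$ with $c>0$, $c\equiv-1\pmod3$ and $a\ge0$. Then $c+a$ is odd, and
$$24n+4=(c+3a)^2+3(c-a)^2+96b^2.$$
Write $c+3a=6z-1$ and $|c-a|=2x+1$ with $x,z\in\mathbb N$. Then $n=p_3(x)+4p_4(|b|)+p_5(z)$. ∎
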